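\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\algo}{\textsf{SCAR-BCC}}
\newcommand{\fast}{\textsf{FAST-BCC}}
\newcommand{\TS}{\texttt{TS}}
\newcommand{\SF}{\textsc{SpanningForest}}
\newcommand{\Sp}{\textsc{SparseForest}}
\newcommand{\Cl}{\textsc{Cluster}}
\newcommand{\Rw}{\textsc{Rewire}}
\newcommand{\whp}{\emph{whp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\low}{\mathit{low}}
\newcommand{\high}{\mathit{high}}

\title{Parallel Biconnectivity with Optimal Work, Span, and Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

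\begin{document}
\maketitle

\begin{abstract}
The biconnected components (BCCs) of a graph with $n$ vertices and $m$ edges can be found sequentially in linear time. In the binary fork-join model, the \fast{} algorithm of Dong, Wang, Gu, and Sun finds them with $O(n+m)$ expected work, $O(\log^3 n)$ span with high probability, and $O(n)$ auxiliary space. Even the fastest work-efficient PRAM algorithms give only $O(\log^2 n)$ span in this model, because each synchronous round costs a logarithmic barrier.

We give an algorithm (\algo{}) with $O(n+m)$ work and $O(\log n)$ span, both with high probability, and $O(n)$ auxiliary space. All three bounds are optimal. The output is always correct, the only atomic instruction is test-and-set, and the bounds hold against an adversarial scheduler. The same result holds for connected components and spanning forests.

The algorithm uses a constant number of global barriers. It shrinks the graph by unsynchronized local searches, whose progress we bound for all schedules at once. It then turns every component into an expander by repeatedly re-pairing the edges at each vertex, and recovers a spanning forest from the history of the pairings.
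\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m$ edges. Its \emph{connected components} (CCs) are its maximal connected subgraphs. Its \emph{biconnected components} (BCCs) are its maximal connected subgraphs that have at least one edge and no cut vertex of their own. We study how fast the BCCs can be computed by asynchronous threads that fork in pairs, the usual model for multicore algorithms.

Hopcroft and Tarjan~\cite{HT73} solved the sequential problem in $O(n+m)$ time. Tarjan and Vishkin~\cite{TV85} reduced it to finding an arbitrary spanning forest and then the CCs of an auxiliary graph with $O(m)$ edges. Dong, Wang, Gu, and Sun~\cite{DWGS23} replaced the auxiliary graph by an implicit subgraph of $G$, called the \emph{skeleton}. Their algorithm, \fast{}, has $O(n+m)$ expected work, $O(\log^3 n)$ span with high probability (\whp{}), and $O(n)$ auxiliary space.

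The span of \fast{} comes from its two connectivity computations, and faster PRAM algorithms remove only part of it. Connectivity takes $O(\log n)$ rounds and linear work on a randomized PRAM~\cite{Gazit91,HZ01}. With binary forking, however, starting and synchronizing one round costs $\Theta(\log n)$ span, for a total of $O(\log^2 n)$. Blelloch, Fineman, Gu, and Sun~\cite{BFGS20} eliminated this overhead for sorting, list ranking, tree contraction, and several other problems. To our knowledge, no linear-work algorithm with $o(\log^2 n)$ span on all graphs was known for connectivity or biconnectivity, even without a restriction on space.

\textbf{We show that BCCs, CCs, and spanning forests can be computed with $O(n+m)$ work and $O(\log n)$ span \whp{}, using $O(n)$ auxiliary space} (Theorem~\ref{thm:main}). Table~\ref{tab:compare} compares this with earlier bounds. None of the three bounds can be improved. The work is linear in the input size. A computation of span $s$ executes at most $2^s$ instructions, so writing $n$ labels takes $\Omega(\log n)$ span. The output must distinguish all $n^{n-2}$ labeled trees, so it occupies $\Omega(n)$ words.

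\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Algorithm & Work & Span & Auxiliary space\\
\midrule
Hopcroft--Tarjan~\cite{HT73} & $O(n+m)$ & $O(n+m)$ & $O(n)$\\
Tarjan--Vishkin~\cite{TV85} with~\cite{HZ01} & $O(n+m)$ \whp & $O(\log^2 n)$ \whp & $O(n+m)$\\
\fast{}~\cite{DWGS23} & $O(n+m)$ expected & $O(\log^3 n)$ \whp & $O(n)$\\
\algo{} (this paper) & $O(n+m)$ \whp & $O(\log n)$ \whp & $O(n)$\\
\bottomrule
\end{tabular}
\caption{BCC algorithms under binary forking.}\label{tab:compare}
\end{table}

We keep the skeleton of \fast{} and supply a new spanning forest algorithm. It has three parts, \textbf{S}parsify, \textbf{C}luster, \textbf{A}nd \textbf{R}ewire, which give \algo{} its name.

\emph{Sparsify} reduces the input to three graphs with $O(n)$ edges each, using a constant number of passes over the edges and $O(n)$ space.

\emph{Cluster} shrinks a bounded-degree graph by a factor of $\log^{\Omega(1)} n$ with linear work. Each thread shuffles a block of vertices and runs short searches from them, one after another. A small cluster can survive only if two nearby searches overlap in time, which a scheduler can arrange for any one pair. We prove by counting that, \whp{}, no schedule arranges it for many pairs.

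\emph{Rewire} finishes once the graph is small enough to allow a polylogarithmic overhead. In a regular graph, every vertex pairs its edges at random and joins each pair into one edge. After $O(\log n)$ repetitions every component is an expander. Each operation has two inputs and two outputs, so the repetitions need no barrier between them.

The result is theoretical. Its constants are very large, and we report no experiments.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Computational Model.}
We use binary fork-join parallelism, as in~\cite{DWGS23}. Threads share a memory of $\Theta(\log n)$-bit words, and a thread may fork two children and wait for both. \emph{Work} counts all instructions, and \emph{span} counts those on a longest chain of dependences. The atomic instruction \TS{} (test-and-set) sets a flag, and \emph{succeeds} if the flag was clear. It is a special case of the compare-and-swap allowed in~\cite{DWGS23}. A thread can draw a uniform integer from a polynomial range at unit cost. The instructions are interleaved by an adversarial scheduler that sees the memory and all past random choices.

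\emph{Auxiliary space} counts the words used besides the read-only input, including the output. As usual, it excludes the frames of the fork-join runtime. Our frames have constant size and nest $O(\log n)$ deep, so they take $O(P\log n)$ words under work stealing on $P$ processors~\cite{BL99}. A bound holds \whp{} if, for every constant $c$, it holds with probability at least $1-n^{-c}$ and a hidden constant depending on $c$. A probability is \emph{negligible} if it is $n^{-\omega(1)}$.

\paragraph{Notation.}
The input $G$ is given by adjacency arrays. The letters $n$ and $m$ always refer to $G$, and $\lambda=\lceil\log_2 n\rceil$. We assume that $n$ exceeds a large constant, and otherwise run Hopcroft--Tarjan. In a rooted forest, $p(v)$ is the parent of $v$ and $T_v$ is its subtree. A \emph{port} is one end of an edge, and $\bar x$ is the vertex of port $x$. An \emph{explicit graph} is a loopless multigraph with $O(n)$ edges and no isolated vertices. It is stored as an array of ports grouped by vertex, and each port points to its vertex and to the other port of its edge. We write $H/F$ for the result of contracting the trees of a forest $F$ in $H$ and discarding loops and isolated vertices. Edges of a derived graph remember the edges they came from.

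\paragraph{Admissible procedures.}
Our procedures may \emph{abort}, in which case the algorithm restarts. Call a procedure \emph{admissible} if the following hold for every input and every scheduler.
\begin{enumerate}
\item It always uses $O(\log n)$ span, $O(n)$ auxiliary space, and $O((n+m)\log n)$ work.
\item Its work is $O(n+m)$ except with negligible probability.
\item It aborts with probability $O(n^{-2})$, and otherwise returns a correct answer.
\end{enumerate}
A sequence of $O(1)$ admissible procedures is admissible. Each of our randomized steps has its input fixed when it starts and uses fresh random choices. We analyze it through an event that depends only on this input and these choices, and on which the step behaves well under \emph{every} interleaving.

\paragraph{Primitives.}
Reductions, prefix sums, and filtering take linear work and logarithmic span. A reduction needs no auxiliary space. We also need two lemmas, proved in Section~\ref{sec:impl}.

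\begin{lemma}\label{lem:flow}
Let $d\ge2$, and let $K$ tasks be arranged in layers $0,\dots,h$. Suppose that each task outside layer $0$ has between $1$ and $d$ numbered inputs, each supplied by one task of the previous layer. Suppose also that, given its inputs, a task can compute its at most $d$ outputs and their destinations in $O(d)$ work and $O(\log d)$ span. Then all tasks can be executed in $O(Kd)$ work and space and $O(h\log d+\log K)$ span.
\end{lemma}

\begin{lemma}\label{lem:prims}
The following have admissible implementations.
\begin{enumerate}
\item[(a)] Build an explicit graph from the edges on $V$ emitted by a parallel loop with $O(n+m)$ iterations, given a bound $O(n)$ on their number that fails with negligible probability.
\item[(b)] Given a permutation of $O(n)$ elements, choose a leader in each orbit and compute each element's distance from its leader.
\item[(c)] Given a forest $F$ in an explicit graph $H$, root its trees, compute parents, roots, preorder numbers and subtree sizes, and build $H/F$.
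\item[(d)] Given values on the vertices of such a forest, compute the minimum over every subtree.
\end{enumerate}
\end{lemma}

\paragraph{Probabilistic tools.}
The first is the sampling lemma of Karger, Klein, and Tarjan~\cite{KKT95}, in a form whose proof we recall in Appendix~\ref{app:kkt}. The second is the matrix Freedman inequality~\cite{Tropp11}.

\begin{fact}\label{fact:kkt}
Sample each edge of a multigraph with $g$ vertices independently with probability $1/s$, where $s$ is a positive integer. With probability at least $1-e^{-\lambda^2/8}$, at most $s(2g+\lambda^2)$ edges join different components of the sample.
\end{fact}

\begin{fact}\label{fact:freedman}
Let $Z_1,\dots,Z_r$ be a martingale difference sequence of symmetric $N\times N$ matrices. Suppose that, almost surely, $\|Z_j\|\le\beta$ for all $j$ and $\|\sum_j\E_{j-1}Z_j^2\|\le\nu$. Then
\[
\Pr\Bigl[\bigl\|\textstyle\sum_j Z_j\bigr\|\ge t\Bigr]\le 2N\exp\Bigl(-\frac{t^2/2}{\nu+\beta t/3}\Bigr).
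\]
\end{fact}

\section{Existing BCC and Connectivity Algorithms}\label{sec:existing}

\subsection{The \fast{} Algorithm}

Fix any rooted spanning forest $F$ of $G$. A tree edge between $v$ and $p(v)$ is a \emph{fence edge} if no edge of $G$ joins $T_v$ to a vertex outside $T_{p(v)}$. A non-tree edge is a \emph{back edge} if one end is an ancestor of the other. The skeleton $G'$ is $G$ without its fence edges and back edges. The \emph{head} $h_C$ of a BCC $C$ is its unique vertex closest to the root. We use the following result, which refines the reduction of Tarjan and Vishkin~\cite{TV85}.

\begin{fact}[{\cite[Section 4.2]{DWGS23}}]\label{fact:skeleton}
The roots of $F$ are isolated in $G'$. The other CCs of $G'$ have exactly the vertex sets $C\setminus\{h_C\}$, where $C$ ranges over the BCCs of $G$. If $v\in C\setminus\{h_C\}$ and $p(v)\notin C\setminus\{h_C\}$, then $p(v)=h_C$.
\end{fact}

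The BCCs are thus represented by a label for each non-root vertex and a head for each label. We use the same output format. Earlier space-efficient implementations~\cite{SM14,GBBS21} rely on breadth-first search (BFS), so their span grows with the diameter.

\subsection{Synchronous Connectivity Algorithms}

The linear-work algorithm of Shun, Dhulipala, and Blelloch~\cite{SDB14}, used in the analysis of \fast{}, has $O(\log^3 n)$ span. Gazit~\cite{Gazit91} and Halperin and Zwick~\cite{HZ01} achieve $O(\log n)$ PRAM time with linear work. Farhadi, Liu, and Shi~\cite{FLS24} use fewer rounds when every component has a large spectral gap, but not in the worst case. Like several optimal PRAM algorithms~\cite{Gazit91,HZ01,CKT96}, ours shrinks the graph before applying a work-inefficient routine. Our task is to carry out both stages with $O(1)$ barriers.

\subsection{Asynchronous Connectivity Algorithms}

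Cole and Zajicek~\cite{CZ95} compute CCs in $O(\log n)$ asynchronous rounds with $O(n+m)$ processes, which does not give linear work. The concurrent union-find structures of Jayanti and Tarjan~\cite{JT21} take $O(\log n)$ steps per operation, but their work bound has a logarithmic factor at the level of concurrency needed for logarithmic span. They also need a double compare-and-swap, a randomized compare-and-swap, or a restriction on what the scheduler sees.

\subsection{Techniques We Build On}

Sparsify combines a degree lemma of Jurdzi\'nski and Nowicki~\cite{JN18} and the size classes of Nowicki~\cite{Nowicki21}, both from the congested clique, with Fact~\ref{fact:kkt}. Growing trees concurrently until they collide, as \Cl{} does, appears in Bader and Cong~\cite{BC06}. Our contribution there is a bound that holds for all schedules.

Turning components into expanders by squaring is due to Reingold~\cite{Reingold08} and Rozenman and Vadhan~\cite{RV05}. Sparsified squaring appears in~\cite{PS14,JKPS17}, and random walks are used to a similar end in~\cite{ASW19}. We take from Kyng and Sachdeva~\cite{KS16} and Sachdeva and Zhao~\cite{SZ23} the idea of splitting edges and then controlling leverage scores by the triangle inequality. Our squaring step preserves degrees exactly, which lets us run it in the dataflow style of~\cite{BFGS20}. The forest is recovered by the first-entrance rule of Aldous and Broder~\cite{Aldous90,Broder89}.

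\section{The \algo{} Algorithm}\label{sec:algo}

Algorithm~\ref{alg:main} gives the outline. Section~\ref{sec:details} describes the steps, and Section~\ref{sec:correct} shows that a run that does not abort is correct. Sections~\ref{sec:sparsify}--\ref{sec:rewire} show that aborts are unlikely, and Section~\ref{sec:cost} adds up the costs. The parameters are
\[
q=\lfloor\lambda^{1/14}\rfloor,\quad k=q^2,\quad R=64k^6,\qquad
D=12\lambda^5,\quad J=9\lambda,\quad \Delta=\lceil 2\lambda/\log_2\lambda\rceil .
\]

\begin{algorithm}[t]
\small\DontPrintSemicolon
\caption{The \algo{} algorithm}\label{alg:main}
\SetKwProg{Fn}{Function}{}{}
$F\gets\SF(G)$\;
Root $F$ and compute the tags $\first,\last,\low,\high$\;
$F'\gets\SF(G')$, testing membership in $G'$ with the tags\;
Root $F'$ and let $l[v]$ be the root of the tree of $v$\;
For all non-roots $v$ of $F$ with $l[v]\ne l[p(v)]$, set the head of $l[v]$ to $p(v)$\;
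\BlankLine
\Fn{$\Sp(H)$}{
  $X\gets$ the expansion of $H$, with $N$ vertices\;
  \lIf{$N\le n/\lambda^{11}$}{$F_X\gets\Rw(X)$}
  \Else{
    $F_0\gets\Cl(X)$;\quad $Y\gets X/F_0$\;
    $Y_1\gets$ the edges of $Y$, each sampled with probability $1/q$\;
    $F_1\gets\Sp(Y_1)$;\quad $Y_2\gets Y/F_1$\;
    $F_2\gets\Sp(Y_2)$;\quad $F_X\gets F_0\cup F_1\cup F_2$\;
  }
  \Return{the projection of $F_X$ to $H$}\;
}
\end{algorithm}

\subsection{Algorithmic Details}\label{sec:details}

\paragraph{Tags.}
Let $[\first(v),\last(v)]$ be the interval of preorder numbers of $T_v$. Let $\low(v)$ and $\high(v)$ be the smallest and largest preorder numbers of a vertex in $T_v$ or adjacent to it. They come from a reduction over each adjacency array and Lemma~\ref{lem:prims}(d). The edge from $v$ to $p(v)$ is a fence edge if and only if $\low(v)\ge\first(p(v))$ and $\high(v)\le\last(p(v))$. Ancestry is containment of intervals. So membership in $G'$ is tested in constant time, as in~\cite{DWGS23}.

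\paragraph{\SF{} (the Sparsify step).}
The input is a subgraph of $G$ given by a constant-time test on edges. Degrees and neighbors below refer to this subgraph. Order the vertices by degree, breaking ties by index.
\begin{enumerate}
\item Each non-isolated vertex $v$ picks the edge to its largest neighbor $f(v)$. It then also picks an edge to some neighbor $u$ with $f(u)\ne v$, if there is one. Apply \Sp{} to the picked edges to get a forest $F_a$. Call its trees \emph{groups}, where a vertex with no edge is a group of size one.
\item A group is \emph{large} if it has at least $\sqrt n$ vertices. For each pair of adjacent large groups keep one edge, chosen by \TS{} in a table with at most $n$ cells. Any other edge between two groups has \emph{class} $i$ if the smaller group has size in $[2^i,2^{i+1})$. Keep it with probability $2^{-i}$. Apply \Sp{} to $F_a$ and the kept edges to get $F_b$.
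\item Apply \Sp{} to $F_b$ and all edges between different trees of $F_b$. Return the result.
\end{enumerate}

\paragraph{\Sp{}.}
The input is an explicit graph $H$. Its \emph{expansion} $X$ has a vertex for each port of $H$. The ports of each vertex of $H$ are joined in a path, and the two ports of each edge are adjacent. Thus $X$ is simple and has maximum degree at most $3$. To \emph{project} a spanning forest of $X$, root it and number it in preorder. Each vertex of $H$ takes its port with the smallest number, and selects the edge from that port to its parent, if there is one. The procedure aborts if $Y_1$ or $Y_2$ has more than $7N/q$ edges.

\paragraph{\Cl{}.}
Split the vertices of $X$ into blocks of $R$ consecutive vertices, the last possibly shorter, and fork one thread per block. The thread shuffles its block uniformly at random and goes through it in the shuffled order. For each vertex $v$ it tries to \emph{claim} $v$ by \TS{}. If it succeeds, it runs a search with \emph{source} $v$ before moving on.

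The search is a sequential BFS in $X$ that scans neighbors in their stored order. It marks the vertices it claims with $v$ and skips vertices with this mark. When it reaches any other vertex, it \emph{selects} the edge just used and tries to claim that vertex. If the claim fails, the search stops, and the edge is its \emph{hook}. The search also stops when it has claimed $k$ vertices or its queue is empty. The vertices it claimed form its \emph{piece}.

Let $S$ be the subgraph formed by all selected edges. Every piece is spanned by a tree and has at most one hook, so each component of $S$ has at most one cycle. \Cl{} deletes one edge from each cycle and returns the remaining forest.

\paragraph{\Rw{}.}
Give every vertex of $X$ exactly $D$ new ports. A $D$-regular multigraph on these ports, with loops allowed, is a fixed-point-free involution that exchanges the two ends of each edge. Let $H_0$ contain $D/6$ copies of every edge of $X$, with the remaining ports paired into loops, and let $\rho_0$ be its involution.

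\emph{Squaring.} For $0\le i<J$, every vertex independently chooses a uniformly random perfect matching of its $D$ ports. Together these form an involution $\sigma_i$. Let $H_{i+1}$ be the multigraph with involution
\[
\rho_{i+1}=\rho_i\,\sigma_i\,\rho_i .
\]
In words, a matched pair of edges $uv$ and $vw$ at $v$ produces an edge $uw$. As a conjugate of $\sigma_i$, the map $\rho_{i+1}$ is again a fixed-point-free involution. No edge of any $H_i$ joins two components of $X$.

\emph{Flooding.} Every vertex $v$ starts with the pair $(v,0)$. In each of $\Delta$ steps, it takes the lexicographic minimum of its own pair and the pairs $(z,d+1)$, where $(z,d)$ is held by a neighbor in $H_J$. It ends with $(z(v),d(v))$, where $z(v)$ is the smallest vertex within distance $\Delta$ of $v$ in $H_J$ and $d(v)$ is the distance to it. Abort if $z(u)\ne z(v)$ for some edge $uv$ of $X$. Call $v$ a \emph{leader} if $z(v)=v$.

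\emph{Unwinding.} For every port $x$ compute
\begin{equation}\label{eq:tau}
\tau_J(x)=2^J d(\bar x),\qquad
\tau_i(x)=\min\{\tau_{i+1}(x),\ \tau_{i+1}(\rho_i\sigma_i x)+2^i\}\quad(J>i\ge0).
\end{equation}
Each non-leader $v$ takes a port $x$ that minimizes $\tau_0(x)$ subject to $\overline{\rho_0x}=v$, and selects the edge $\bar xv$. Return the selected edges.

\subsection{Correctness for the \algo{} Algorithm}\label{sec:correct}

\begin{theorem}\label{thm:correct}
For all random choices and all schedules, a run of Algorithm~\ref{alg:main} that does not abort outputs the BCCs of $G$.
\end{theorem}

By Fact~\ref{fact:skeleton}, it suffices to show that \SF{} returns a spanning forest. We start with the innermost procedure.

\begin{lemma}\label{lem:rewire-correct}
If \Rw{} does not abort, it returns a spanning forest of $X$.
\end{lemma}
\begin{proof}
The test after flooding ensures that each component of $X$ has exactly one leader, and that $d(v)$ is the distance in $H_J$ from $v$ to that leader.

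For each port $x$, define a walk $\omega_i(x)$ of length $2^i$ in $H_0$ from $\bar x$ to $\overline{\rho_i x}$. The walk $\omega_0(x)$ is the single step that leaves through $x$. The walk $\omega_{i+1}(x)$ is $\omega_i(x)$ followed by $\omega_i(\sigma_i\rho_i x)$. Imagine starting every walk $\omega_J(y)$ at time $2^Jd(\bar y)$, with one step per time unit. In this recursive decomposition, $\omega_i(x)$ is used as the first half of $\omega_{i+1}(x)$ and as the second half of $\omega_{i+1}(\rho_i\sigma_i x)$, and nowhere else. By~\eqref{eq:tau}, $\tau_0(x)$ is therefore the earliest time at which any of the walks leaves through $x$.

Put $a(v)=0$ for leaders. For any other vertex, let $a(v)$ be the earliest time at which a walk arrives at $v$. We claim that $a(\bar x)\le\tau_0(x)$ for every port $x$. This is clear if $\bar x$ is a leader, or if the walk that leaves through $x$ at time $\tau_0(x)$ has already made a step. Otherwise $\tau_0(x)=2^Jd(\bar x)$, and $\bar x$ has a neighbor $u$ in $H_J$ with $d(u)=d(\bar x)-1$. The walk for that edge starts at $u$ and arrives at $\bar x$ at exactly this time. This proves the claim.

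If $v$ takes the port $x$, then $a(\bar x)\le\tau_0(x)=a(v)-1$. So $\bar x\ne v$, the selected edge is an edge of $X$, and $a$ strictly decreases along selected edges. Following them from any vertex leads to its leader.
\end{proof}

\begin{lemma}\label{lem:sparse-correct}
If \Sp{} or \SF{} does not abort, it returns a spanning forest of its input.
\end{lemma}
\begin{proof}
In \Sp{}, $F_0$ is a forest of $X$, $F_1$ is a forest of $X/F_0$, and by induction $F_2$ is a spanning forest of $(X/F_0)/F_1$. So their union is a spanning forest of $X$. Lemma~\ref{lem:rewire-correct} gives the base case.

Consider the projection. The parent of the smallest port of a vertex has a smaller number, so it is a port of another vertex. Hence every selected edge is an edge of $H$, and it leads to a vertex whose smallest port is smaller. Each component of $H$ corresponds to one tree of $F_X$, so exactly one of its vertices selects nothing. The projection is thus a spanning forest of $H$.

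Finally, the graph in Step~3 of \SF{} is a subgraph of the input that connects the two ends of every input edge.
\end{proof}

\subsection{Analysis of Sparsify}\label{sec:sparsify}

\begin{lemma}\label{lem:sparsify}
Except with negligible probability, each of the three graphs that \SF{} passes to \Sp{} has at most $6n$ edges.
\end{lemma}
\begin{proof}
Step~1 picks at most $2n$ edges. We recall from~\cite{JN18,Nowicki21} why every vertex of a group $C$ has degree less than $|C|$. Let $v$ be the largest vertex of $C$. If $v$ picked an edge to a neighbor $u$ with $f(u)\ne v$, then $f(u)$ would lie in $C$ and be larger than $v$. So every neighbor $u$ of $v$ has $f(u)=v$ and lies in $C$. As the graph is simple, $\deg v<|C|$.

It follows that at most $|C|^2$ edges touch $C$. An edge whose smaller group is $C$ is sampled with probability at most $2/|C|$. So the expected number of sampled edges is at most $\sum_C 2|C|=2n$, and the actual number is at most $3n$ by a Chernoff bound. Together with $F_a$ and the table, Step~2 has at most $5n$ edges.

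An edge inside a group, or between two large groups, has both ends in one tree of $F_b$. Let $g_i$ be the number of groups of size at least $2^i$. The edges of class $i$ form a multigraph on these groups. By Fact~\ref{fact:kkt}, at most $2^i(2g_i+\lambda^2)$ of them join different trees of $F_b$. We have $\sum_i 2^ig_i\le\sum_C2|C|=2n$, and $2^i<\sqrt n$ for every class. Hence at most $4n+2\sqrt n\,\lambda^2\le5n$ edges are added to $F_b$ in Step~3.
\end{proof}

\subsection{Analysis of \Cl{}}\label{sec:cluster}

Call a component of $S$ \emph{unfinished} if its vertices do not form a whole component of $X$. The unfinished components become the vertices of $X/F_0$.

\begin{theorem}\label{thm:cluster}
Let $N\ge R$. With probability at least $1-2^{-N/k}$ over the shuffles, every schedule leaves at most $3N/k$ unfinished components.
\end{theorem}

The proof uses a lemma that concerns only the shuffles. Consider a set of disjoint vertex pairs, each with its two vertices in different blocks. Call the set \emph{consistent} if the pairs can be ordered so that, in every block, the paired vertices appear in the shuffle in the order of their pairs.

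\begin{lemma}\label{lem:shuffle}
Fix a family $\mathcal P$ of at most $Nk^3/2$ pairs, each with its vertices in different blocks, and let $\mu=\lceil N/k\rceil$. The probability that $\mathcal P$ contains a consistent set of $\mu$ disjoint pairs is at most $2^{-\mu}$.
\end{lemma}
\begin{proof}
Fix $\mu$ disjoint pairs, and let $d_j$ be the number of their vertices in block $j$. The shuffles induce a tuple of orders on these vertices, one order per block, and this tuple is uniform among $\prod_j d_j!$ possibilities. There are $b\le2N/R$ blocks, and $\sum_jd_j=2\mu$. By $d!\ge(d/e)^d$ and the convexity of $x\ln x$,
\[
\prod_j d_j!\ \ge\ \Bigl(\frac{2\mu}{eb}\Bigr)^{2\mu}\ \ge\ \Bigl(\frac{R}{ek}\Bigr)^{2\mu}.
\]

We now count the consistent tuples. The \emph{rank} of a paired vertex is the number of paired vertices before it in its block. The \emph{score} of a pair is the sum of its two ranks, an integer in $[0,2R)$. We claim that the scores determine a consistent tuple. By consistency, some pair has score $0$. Any pair with score $0$ comes first in both of its blocks. Delete such a pair, and decrease the score of every other pair by the number of blocks it shares with the deleted pair. The results are the scores of the remaining tuple, which is again consistent. The claim follows by induction.

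So at most $(2R)^\mu$ tuples are consistent, and the fixed set is consistent with probability at most $(2e^2k^2/R)^\mu$. The number of sets of $\mu$ pairs from $\mathcal P$ is at most $(e|\mathcal P|/\mu)^\mu\le(ek^4/2)^\mu$. A union bound gives $(e^3k^6/R)^\mu\le2^{-\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Let $B(v)$ be the first $k$ vertices found by an undisturbed BFS from $v$, or the whole component of $v$ if it is smaller. A search follows this BFS until it stops. So under every schedule, its piece and the target of its hook lie in $B(v)$.

Let $c(w)$ be the number of vertices $v$ with $w\in B(v)$, so that $\sum_wc(w)\le Nk$. Call $w$ \emph{popular} if $c(w)>k^2$. At most $N/k$ vertices are popular. Let $\mathcal P$ consist of the pairs $\{u,v\}$ in different blocks for which $B(u)\cap B(v)$ contains an unpopular vertex. Then
\[
|\mathcal P|\le\sum_{w\text{ unpopular}}c(w)^2/2\le Nk^3/2 .
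\]
The family $\mathcal P$ depends only on $X$. Assume that it contains no consistent set of $\mu$ disjoint pairs, which by Lemma~\ref{lem:shuffle} has probability at least $1-2^{-\mu}$. Now fix any schedule.

The pieces partition the vertices. Following hooks, each component of $S$ contains either a piece without a hook or a directed cycle of at least two pieces. A piece without a hook is a whole component of $X$ or has $k$ vertices. So at most $N/k$ unfinished components are of the first kind.

Consider a cycle of pieces. Let $v$ be the source on it that was claimed last, at time $t$. Let $u$ be the source of the preceding piece, whose hook ends at a vertex $w$ in the piece of $v$. The search from $u$ began before time $t$. It failed to claim $w$, and $w$ was claimed at time $t$ or later. Hence both searches are in progress at time $t$. In particular $u$ and $v$ lie in different blocks, and $w\in B(u)\cap B(v)$.

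Different cycles have different vertices $w$, so at most $N/k$ cycles have a popular $w$. The other cycles give disjoint pairs $\{u,v\}\in\mathcal P$. Order these pairs by their times $t$. A thread runs its searches one at a time, in shuffled order, so this ordering shows that the pairs are consistent. A subset of a consistent set is consistent, so there are at most $\mu-1\le N/k$ such pairs. Adding the three counts proves the theorem.
\end{proof}

\subsection{Analysis of \Rw{}}\label{sec:rewire}

\begin{theorem}\label{thm:rewire}
Let $N\le n$. Except with negligible probability, any two vertices in the same component of $X$ are within distance $\Delta$ in $H_J$. In that case \Rw{} does not abort.
\end{theorem}

Put $\eps=1/\lambda$ and $b_{uv}=e_u-e_v$, where $e_u$ is a standard basis vector. Define
\[
L_i=\frac1D\sum_{uv\in E(H_i)}b_{uv}b_{uv}^\top=I-W_i ,
\]
where $W_i$ is the symmetric transition matrix of the random walk on $H_i$. We write $\preceq$ for the semidefinite order and $L^+$ for the pseudoinverse. The effective resistance $b_{uv}^\top L_i^+b_{uv}$ is a metric on each component of $H_i$~\cite{KR93}. Say that $H_i$ is \emph{good} if
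\begin{enumerate}
\item[(i)] $\ker L_i=\ker L_0$ and $L_i\preceq\frac32I$, and
\item[(ii)] $b_{uv}^\top L_i^+b_{uv}\le r_i:=(6+2i)(1-\eps)^{-i}$ for every edge $uv$ of $H_i$.
\end{enumerate}
Note that $r_i=O(\lambda)$ for $i\le J$. The matrix $L_0$ is one sixth of the Laplacian of $X$. So $L_0\preceq I$, and $L_0\succeq\frac16b_{uv}b_{uv}^\top$ for each edge $uv$ of $X$. Thus $H_0$ is good.

\begin{lemma}\label{lem:step}
Suppose that $i<J$ and $H_i$ is good, and put $Q=I-W_i^2=2L_i-L_i^2$. Except with negligible probability over $\sigma_i$, the graph $H_{i+1}$ is good and
\begin{equation}\label{eq:step}
(1-\eps)Q\preceq L_{i+1}\preceq(1+2\eps)I .
\end{equation}
\end{lemma}
\begin{proof}
\emph{The mean.} Fix a vertex $v$, and let $u_1,\dots,u_D$ be the far ends of its edges in $H_i$, one per port. Ports $a$ and $b$ are matched with probability $1/(D-1)$, and then they produce the edge $u_au_b$. We have
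\[
\sum_{a<b}b_{u_au_b}b_{u_au_b}^\top=D\sum_ae_{u_a}e_{u_a}^\top-\Bigl(\sum_ae_{u_a}\Bigr)\Bigl(\sum_ae_{u_a}\Bigr)^{\!\top}.
\]
Summed over $v$, this is $D^2(I-W_i^2)$. Hence $\bar L:=\E L_{i+1}=\frac{D}{D-1}Q$. By (i), $\ker\bar L=\ker L_0$.

\emph{Every possible new edge has small resistance.} For $0<x\le3/2$,
\[
\frac1{x(2-x)}=\frac1{2x}+\frac1{2(2-x)}\le\frac1{2x}+1 .
\]
So $\bar L^+\preceq Q^+\preceq\frac12L_i^++I$. By (ii) and the triangle inequality through $v$,
\begin{equation}\label{eq:res}
b_{u_au_b}^\top\bar L^+b_{u_au_b}\le\tfrac12(r_i+r_i)+2=r_i+2 .
\end{equation}
The factor $\frac12$ gained by squaring cancels the doubling of the path length.

\emph{Concentration.} At the vertex $v$, put $y_a=D^{-1/2}(\bar L^+)^{1/2}e_{u_a}$ and $A_{ab}=(y_a-y_b)(y_a-y_b)^\top$. By~\eqref{eq:res}, $\|A_{ab}\|\le\eta:=(r_i+2)/D=O(\lambda^{-4})$. The sum of $A_{ab}$ over all matched pairs at all vertices is $(\bar L^+)^{1/2}L_{i+1}(\bar L^+)^{1/2}$. Its mean is the orthogonal projection $\Pi$ onto the range of $\bar L$.

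We form the Doob martingale of this sum by exposing the matchings one vertex at a time and one pair at a time. Each step matches a uniformly random pair $\{a,b\}$ from the set $U$ of unmatched ports at the current vertex. Let $s=|U|$. A step with $s=2$ is forced, so assume $s\ge4$. After the step, each pair within $U\setminus\{a,b\}$ will be matched with probability $1/(s-3)$. Hence the martingale difference is $Z-\E Z$, where the expectation is over this step and
\[
Z=A_{ab}-A'_{ab},\qquad
A'_{ab}=\frac1{s-3}\sum_{\substack{\{a',b'\}\subseteq U\\ \{a',b'\}\cap\{a,b\}\ne\emptyset}}A_{a'b'} .
\]
The last sum has $2s-3\le5(s-3)$ terms. So $0\preceq A'_{ab}\preceq5\eta I$, and by symmetry $\E A'_{ab}=\frac{2s-3}{s-3}\E A_{ab}\preceq5\,\E A_{ab}$. Therefore $\|Z-\E Z\|\le10\eta$ and
\[
\E(Z-\E Z)^2\preceq\E Z^2\preceq2\,\E A_{ab}^2+2\,\E (A'_{ab})^2\preceq52\eta\,\E A_{ab}.
\]
Let $y_U$ be the average of the vectors $y_a$ over $U$, and let $y_*$ be their average over all $D$ ports. Put $K_v=\sum_{a=1}^D(y_a-y_*)(y_a-y_*)^\top$. Since the average minimizes the sum of squared deviations in every direction,
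\[
\E A_{ab}=\frac2{s-1}\sum_{a\in U}(y_a-y_U)(y_a-y_U)^\top\preceq\frac2{s-1}K_v .
\]
Moreover $K_v=\frac1D\sum_{a<b}A_{ab}$, so $\sum_vK_v=\frac{D-1}D\Pi\preceq I$. The sum of $2/(s-1)$ over $s=4,6,\dots,D$ is at most $\ln D$. Thus the conditional variances always sum to at most $(52\eta\ln D)I$.

By Fact~\ref{fact:freedman}, the sum deviates from $\Pi$ by more than $\eps$ in norm with probability at most $2n\exp(-\Omega(\lambda^2/\log\lambda))$, which is negligible. Otherwise, since $\ker L_{i+1}\supseteq\ker L_0$ always holds,
\[
(1-\eps)\bar L\preceq L_{i+1}\preceq(1+\eps)\bar L .
\]
This gives~\eqref{eq:step} and (i), because $Q\preceq I$ and $(1+\eps)\frac D{D-1}\le1+2\eps$. Together with~\eqref{eq:res}, it bounds the resistance of every edge of $H_{i+1}$ by $(r_i+2)/(1-\eps)\le r_{i+1}$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rewire}]
Assume the conclusion of Lemma~\ref{lem:step} for all $i<J$. Let $\delta_i$ be the maximum of $|1-x|$ over the nonzero eigenvalues $x$ of $L_i$. The nonzero Laplacian eigenvalues of an unweighted graph on $N$ vertices are at least $1/N^2$. So $1-\delta_0\ge1/(6n^2)$. By~\eqref{eq:step},
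\[
\delta_{i+1}\le\max\{2\eps,\ \eps+(1-\eps)\delta_i^2\}.
\]
If $\delta_i\ge1/4$, this gives $1-\delta_{i+1}\ge\min\{1-2\eps,\frac65(1-\delta_i)\}$, as $\eps\le1/25$. Since $(6/5)^4>2$, we reach $\delta_i<1/4$ within $8\lambda+12$ steps. From then on $\delta_{i+1}\le\max\{2\eps,\delta_i/2\}$. Hence $\delta_J\le2/\lambda$.

The components of $H_J$ are those of $X$, by (i). For $u$ and $v$ in the same component $C$,
\[
W_J^\Delta(u,v)\ge1/|C|-\delta_J^\Delta\ge1/n-(2/\lambda)^\Delta>0 .
\]
So $H_J$ has a walk of length $\Delta$ from $u$ to $v$.
\end{proof}

\subsection{Cost Bounds for the \algo{} Algorithm}\label{sec:cost}

\begin{theorem}\label{thm:main}
In the binary fork-join model with test-and-set, the BCCs of a simple graph with $n$ vertices and $m$ edges can be computed with $O(n+m)$ work and $O(\log n)$ span, both \whp{} and in expectation, and with $O(n)$ auxiliary space in the worst case. The output is always correct, and the bounds hold for every scheduler. The same is true for CCs and spanning forests.
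\end{theorem}

We bound the two inner procedures first.

\begin{lemma}\label{lem:rewire-cost}
\Rw{} takes $O(N\lambda^{11})$ work and space and $O(\log n)$ span in the worst case.
\end{lemma}
\begin{proof}
We generate all $NJ$ matchings in advance and in parallel. A uniform permutation of $D$ elements is the product of the $D$ independent swaps of a Fisher--Yates shuffle. Multiplying them in a balanced tree takes $O(D^2)$ work and $O(\log^2D)$ span. Pairing consecutive entries gives a uniform matching. The total work is $O(NJD^2)=O(N\lambda^{11})$, which dominates the rest.

Each of the three phases is an instance of Lemma~\ref{lem:flow}. For squaring, layer $i$ has a task for each pair $\{x,y\}$ of $\sigma_i$. Its inputs are $x'=\rho_ix$ and $y'=\rho_iy$, and its outputs are $\rho_{i+1}x'=y'$ and $\rho_{i+1}y'=x'$. They go to the tasks of the $\sigma_{i+1}$-pairs containing $x'$ and $y'$, respectively. Every input is supplied exactly once, because $\rho_i$ is a bijection. Here $d=2$ and $h\le J$.

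For flooding, there is a task for each vertex and step, with $d=D+1$ and $h=\Delta$. The span is $O(\Delta\log D+\log n)=O(\log n)$.

For unwinding, there is a task for each value $\tau_i(x)$. The value $\tau_{i+1}(x)$ is sent to the tasks for $\tau_i(x)$ and $\tau_i(\sigma_i\rho_ix)$, so $d=2$ and $h=J$. All values are at most $2^J(\Delta+1)=n^{O(1)}$ and fit in $O(1)$ words.
\end{proof}

\begin{lemma}\label{lem:cluster-cost}
\Cl{} is admissible.
\end{lemma}
\begin{proof}
Every vertex is claimed once, and its edges are scanned by at most one search. So the searches take $O(N)$ work. They take $O(N)$ space if each queue is linked through the claimed vertices. A thread runs at most $R$ searches of $O(k)$ steps each, and $Rk=64q^{14}\le64\lambda$. So the span is $O(\log n)$.

It remains to break the cycles. Consider the Euler tour permutation on the ports of $S$: cross the edge, then move to the next port of $S$ in the cyclic order at that vertex. A tree forms one orbit. Adding one edge to a tree splits this orbit in two, and the two ports of the new edge lie in different orbits. Any edge on the cycle of a component can be viewed as the added edge. The two ports of a bridge lie in the same orbit, since a closed walk that crosses a bridge must cross back. So after Lemma~\ref{lem:prims}(b), the edges on cycles are those whose ports have different leaders. Each such edge applies \TS{} to a flag at the smaller of its two leaders, and the one that succeeds is deleted.
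\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a recursive case of \Sp{} in which $H$ has $M$ edges. Then $N=2M>n/\lambda^{11}$, and $X$ has at most $3N/2$ edges. Except with negligible probability, the following three bounds hold. By Theorem~\ref{thm:cluster}, $Y$ has at most $3N/q^2$ vertices. By a Chernoff bound, $Y_1$ has at most $2N/q$ edges. By Fact~\ref{fact:kkt}, $Y_2$ has at most $q(6N/q^2+\lambda^2)\le7N/q$ edges. So the size test aborts with negligible probability.

The size test forces the number of edges to drop by a factor of $q/14=\Omega(\lambda^{1/14})$ at each level. It starts at $O(n)$, and the recursion stops at $n/(2\lambda^{11})$. So the depth of the recursion, and hence the number of calls, is bounded by an absolute constant. The base case is admissible by Theorem~\ref{thm:rewire} and Lemmas~\ref{lem:rewire-correct} and~\ref{lem:rewire-cost}. The other steps are admissible by Lemmas~\ref{lem:prims} and~\ref{lem:cluster-cost}. Thus \Sp{} is admissible.

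\SF{} makes $O(1)$ parallel passes over the adjacency arrays, keeps $O(n)$ words, and calls \Sp{} three times. By Lemma~\ref{lem:sparsify}, its three graphs can be built by Lemma~\ref{lem:prims}(a). So it is admissible. Rooting its output gives the CCs. Algorithm~\ref{alg:main} adds only $O(1)$ passes and primitives, so by Theorem~\ref{thm:correct} it is admissible too.

We repeat the algorithm in the same memory until it does not abort. An attempt aborts with probability at most $1/n$, whatever happened before. So $\lceil c\rceil+1$ attempts suffice except with probability $n^{-c-1}$. Each has $O(\log n)$ span, and linear work except with negligible probability. The bounds in expectation follow because an attempt never does more than $O((n+m)\log n)$ work.
\end{proof}

\section{Implementation Details}\label{sec:impl}

This section proves Lemmas~\ref{lem:flow} and~\ref{lem:prims}. The methods are known, but we need bounds that hold \whp{}, in $O(n)$ space, and under every schedule. We assume a table of $\lfloor\log_2i\rfloor$ for $i\le2n$, which is filled in $O(n)$ work and $O(\log n)$ span.

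\paragraph{Dataflow (Lemma~\ref{lem:flow}).}
We use the continuation technique of~\cite{BFGS20}. Give each task a balanced binary tree whose leaves are its inputs, with a clear flag at each internal node. A parallel loop starts the tasks of layer $0$. A task forks one thread per output. That thread writes the input of the destination and climbs the destination's tree, applying \TS{} at each node. It ends at the first success, since the other subtree is then still incomplete. The one thread that passes the root finds all inputs present and runs the task. Each task costs $O(d)$ work, and each layer adds $O(\log d)$ to the depth of the forks. The joins unwind in the same span.

\paragraph{Placing items.}
Suppose that a parallel loop emits items of several types. Type $j$ has a known capacity $u_j$, a positive multiple of $\lambda^2$, and $\sum_ju_j=O(n)$. Allocate to type $j$ a segment of $u_j/\lambda^2$ bins, each a circular array of $8\lambda^2$ cells. An item chooses a random bin of its type and a random starting cell. It applies \TS{} to consecutive cells until it succeeds, and aborts after $C\lambda$ probes, for a large constant $C$.

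Assume that no capacity is exceeded. Except with negligible probability, every bin receives at most $2\lambda^2$ items. Condition on such a choice of bins. Call an interval of a bin \emph{crowded} if the number of items that start in it is at least its length. Let $\ell(x)$ be the length of the longest crowded interval containing the start of item $x$. Under any schedule, the probes of $x$ lie in one maximal run of cells that are occupied at the end. Every item stored in this run started in it, so the run is crowded. Thus $x$ makes at most $\ell(x)$ probes, and $\ell(x)$ does not depend on the schedule.

An interval of length $t$ receives at most $t/4$ other items in expectation. By a Chernoff bound and a union bound over intervals, $\Pr[\ell(x)\ge t]=O(e^{-\gamma t})$ for a constant $\gamma>0$. So an abort has probability $O(n^{-2})$. The sums of $\ell(x)$ over the bins are independent, have mean $O(\lambda^2)$, and are at most $16\lambda^4$. By Hoeffding's inequality their total is $O(n)$, except with probability $\exp(-\Omega(n/\lambda^6))$.

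\paragraph{Building explicit graphs (Lemma~\ref{lem:prims}(a)).}
Place the emitted edges as items of a single type and filter out the empty cells. It remains to group $K=O(n)$ ports by their vertex, a key in $\{0,\dots,n-1\}$. We follow Rajasekaran and Reif~\cite{RR89}. Hutton and Melrod~\cite{HM26} give a general semisort with linear work \whp{}, but with polylogarithmic span.

The type of a port is $\lfloor\text{key}/\lambda^3\rfloor$. To estimate the number $c_j$ of ports of type $j$, give this type $\lambda$ tables of $\lambda^2$ flags each. A port chooses table $t\in\{1,\dots,\lambda\}$ with probability $2^{-t}$, or none with the remaining probability, and sets a random flag in it. If $c_j2^{-t}\le\lambda^2/4$, then fewer than half the flags of table $t$ are set, by a Chernoff bound. If $c_j2^{-t}\ge4\lambda^2$, then fewer than half are set with probability at most $2^{\lambda^2}e^{-2\lambda^2}$, by a union bound over sets of flags. Let $t_j$ be the first table with fewer than half its flags set, and put $u_j=4\lambda^22^{t_j}$. Except with negligible probability, every $t_j$ exists and $c_j\le u_j\le32c_j+8\lambda^2$. Abort if some $t_j$ does not exist or if $\sum_ju_j>32K+8\lambda^2\lceil n/\lambda^3\rceil$.

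Place the ports with these capacities and filter, so that they are sorted by type. Then sort stably by the key modulo $\lambda^3$, using three counting sorts in base $\lambda$. Each counting sort handles blocks of $\lambda$ ports sequentially and combines their counters by one prefix sum, in $O(n)$ work and $O(\log n)$ span. Equal keys are now contiguous. Each port finally reports its position to its edge, which yields the pointers.

\paragraph{Ranking orbits (Lemma~\ref{lem:prims}(b)).}
This is the list contraction of~\cite{BFGS20}, applied to cycles. Give each element a random priority in $\{1,\dots,n^5\}$, breaking ties by index. One thread per element starts with the link from that element to its successor. A thread holding a link $(x,y)$ with $x\ne y$ stores it at the end with lower priority and applies \TS{} there. The first thread to arrive at an element ends. The second splices the element out by merging its two links, and continues with the merged link. A link $(x,x)$ makes $x$ the leader.

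An element is spliced out once its links reach the nearest elements of higher priority on both sides. So under every schedule, the merges form the treap of the orbit cut at its highest priority. Its height is $O(\log n)$ except with probability $O(n^{-2})$~\cite{SA96}, and we abort if a height exceeds $C\lambda$. Links record their lengths, and a pass down the treap distributes the leader and the distances. The work is $O(n)$ in the worst case.

\paragraph{Rooting and contracting (Lemma~\ref{lem:prims}(c)).}
Apply part (b) to the Euler tour permutation of $F$, and lay the tours out consecutively. Prefix sums then give parents, preorder numbers, and subtree sizes~\cite{TV85}. Each tree occupies an interval of the preorder. So listing the ports of $H$ in the preorder of their vertices groups them by tree. Filtering out loops and isolated vertices gives $H/F$.

\paragraph{Subtree minima (Lemma~\ref{lem:prims}(d)).}
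Cut the preorder into blocks of $\lambda$ vertices. One thread per block computes its prefix and suffix minima. By a backward scan that passes values from children to parents, it also handles all subtrees that lie inside the block. The sparse table of the block minima has $O(n)$ entries, and Lemma~\ref{lem:flow} builds it with $d=2$. Any other subtree consists of a suffix of a block, a run of whole blocks, and a prefix of a block, so its minimum takes constant time.

\section{Conclusion}

\algo{} computes biconnected components with optimal work, span, and space under binary forking, and does the same for connected components and spanning forests. It uses both randomness and test-and-set, and we have not shown that either can be removed. A deterministic version would give linear-work connectivity in polylogarithmic PRAM time, which to our knowledge is open. The algorithm of Cole and Vishkin~\cite{CV91} misses it by an inverse-Ackermann factor. We also leave open whether logarithmic span can be reached with constants small enough for practice.

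\appendix
\section{Proof of Fact~\ref{fact:kkt}}\label{app:kkt}

Go through the edges in a fixed order. Call an edge a \emph{trial} if its ends are not connected by the edges sampled before it. Every edge that joins two components of the final sample is a trial. Each trial is sampled with probability $1/s$, independently of the past. The sampled trials form a forest, so there are fewer than $g$ of them.

Let $t=s(2g+\lambda^2)$. If there are more than $t$ trials, then fewer than $g$ of the first $t$ are sampled. The probability of this is at most the probability that a binomial variable with mean $2g+\lambda^2$ is less than half its mean. By a Chernoff bound, this is at most $e^{-\lambda^2/8}$. \qed

\end{document}
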